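\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dy}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Rinf}{\mathbb R\cup\{\infty\}}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\co}{^{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Lower Semi-Continuity of Non-Local Functionals\\ with Singular or Discontinuous Integrands}
\author{Claude}
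\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a non-local functional
\[ \J:L^p(X;\R^n)\to\Rinf,\quad \J(u)=\int_X\int_Xf(x,y,u(x),u(y))\dd x\dd y, \]
with a symmetric, non-negative, normal integrand is weakly sequentially lower semi-continuous if and only if
\[ 4\J\Big(\frac{u+v}2\Big)\le\J(u)+\J(v)+2\int_X\int_Xf(x,y,u(x),v(y))\dd x\dd y\quad\text{for all }u,v. \]
No upper bound is imposed, and $f$ may take the value $\infty$. If $\J$ is finite, then $f$ need only be measurable, and the inequality reduces to Elbau's convexity condition. We extend both results to signed integrands and give examples marking the limits of this extension. For $n=1$, we show without any smoothness assumption that every finite, weakly sequentially lower semi-continuous functional has a separately convex integrand.
\end{abstract}

\section{Introduction}
This paper deals with the question of when a non-local functional
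\begin{equation}\label{eqJ}
\J:L^p(X;\R^n)\to\Rinf,\quad \J(u)=\int_X\int_Xf(x,y,u(x),u(y))\dd x\dd y,
\end{equation}
is sequentially lower semi-continuous in the weak topology, or in the weak-star topology if $p=\infty$. As usual, we assume that $f(x,y,w,z)=f(y,x,z,w)$.

Functionals of this type describe long-range interactions in peridynamics and in image processing, and weak lower semi-continuity is what the direct method requires besides coercivity. Their integrands are often singular at $x=y$, or take the value $\infty$ to express a constraint.

Our starting point is a theorem of Elbau \cite[Theorem~11]{Elb}. Suppose that $f$ is real-valued and continuous in $(w,z)$, and that
\begin{align}
f^-(x,y,w,z)&\le\alpha(x,y)+\beta(x)|z|^p+\beta(y)|w|^p+C|w|^p|z|^p,\label{eqLower}\\
f(x,y,w,z)&\le\alpha_M(x,y)+\beta_M(x)|z|^p\quad\text{for }|w|\le M,\ M>0,\label{eqUpper}
\end{align}
with integrable functions $\alpha,\beta,\alpha_M,\beta_M\ge0$. (For $p=\infty$, one requires integrable bounds on bounded sets.) Then $\J$ is weakly lower semi-continuous if and only if
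\begin{equation}\label{eqC}\tag{C}
\Phi_{x,\psi}(w)=\int_Xf(x,y,w,\psi(y))\dd y\ \text{ is convex in $w$, for every $\psi\in L^p$ and almost all $x$.}
\end{equation}
We want to find out what remains true when these hypotheses are removed. Without the upper bound, \eqref{eqC} is no longer necessary (Example~\ref{exNotC}). It has to be replaced by the \emph{midpoint inequality}
\begin{equation}\label{eqM}\tag{M}
4\J\Big(\frac{u+v}2\Big)\le\J(u)+\J(v)+2\B(u,v)\quad\text{for all }u,v\in L^p,
\end{equation}
where $\B(u,v)=\int_X\int_Xf(x,y,u(x),v(y))\dd x\dd y$.

After some integrability estimates in Section~\ref{seInt}, we show in Section~\ref{seMid} that \eqref{eqM} is necessary for every measurable integrand, and that it is equivalent to \eqref{eqC} if $\J$ is finite on bounded functions.

Section~\ref{seNormal} contains the main result, Theorem~\ref{thNormal}. If $f$ is lower semi-continuous in $(w,z)$, then \eqref{eqM} is also sufficient, with no upper bound at all. The negative part of $f$ has to be uniformly integrable along weakly convergent sequences, and even this is not needed if $f$ is independent of $x$ and $y$. The main tool is a random construction of functions of finite energy from a Young measure of finite energy.

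In Section~\ref{seMeas} we drop the continuity instead. Theorem~\ref{thMeas} contains Elbau's theorem for merely measurable integrands. It also shows that \eqref{eqC} characterises weak lower semi-continuity for every finite functional if $p\in\{1,\infty\}$, and for every finite functional with $f\ge0$ if $1<p<\infty$. One might hope that \eqref{eqM} is sufficient without any hypothesis, but this is false (Examples~\ref{exNeeded} and~\ref{exConc}). For $1<p<\infty$ and an unrestricted negative part we give no characterisation. We show that in this case no criterion can consist of non-strict inequalities between finitely many values of $\B$.

Finally, we prove in Section~\ref{seScalar} that for $n=1$ a finite functional satisfies \eqref{eqC} exactly if it can be written with a separately convex integrand. This was shown in \cite[Theorem~18]{Elb} for twice differentiable integrands with bounds on their derivatives.

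The subject goes back to Pedregal \cite{Ped97}, who expressed lower semi-continuity through Jensen type inequalities. Condition \eqref{eqM} is the Jensen inequality for the two-point Young measures $\frac12(\delta_{u(x)}+\delta_{v(x)})$. For continuous integrands independent of $x$ and $y$, separate convexity was identified as the criterion in \cite{BP,Mun}, see also \cite{Ped16}. Bellido and Mora-Corral \cite{BMC} gave characterisations for inhomogeneous integrands by non-local convexity and by a Jensen inequality, under continuity and growth assumptions. An averaged convexity serves as a sufficient condition for multi-point interactions in \cite{EP}. For integrands with the value $\infty$, the closest results known to us are those of Kreisbeck and Zappale \cite{KZ} and of Kreisbeck, Ritorto and Zappale \cite{KRZ}. They treat constraints $(u(x),u(y))\in K$ with a fixed set $K$ and the associated supremal functionals, for which the criterion is Cartesian convexity.

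\section{Non-Local Functionals with Extended Values}
Let $X\subset\R^m$ be bounded and measurable. We write $|A|$ for the Lebesgue measure, set $A\co=X\setminus A$, and assume after a dilation that $|X|=1$. Let $p\in[1,\infty]$ and $L^p=L^p(X;\R^n)$. The word ``weak'' means weak-star if $p=\infty$, and lower semi-continuity of functionals is always sequential. A set $\mathcal U\subset L^p$ is \emph{$p$-equi-integrable} if $\{|u|^p:u\in\mathcal U\}$ is uniformly integrable or, for $p=\infty$, if it is bounded.

Measurability refers to products of the Lebesgue $\sigma$-algebra on $X$ and the Borel $\sigma$-algebra on $\R^n$. For a function $g$ on $X\times X\times\R^n\times\R^n$, we abbreviate
\[ g[\varphi,\psi](x,y)=g(x,y,\varphi(x),\psi(y)), \]
and we identify vectors with constant functions. Double integrals without a domain are taken over $X\times X$. The standard results (A1)--(A5) which we use are stated in the appendix.

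\begin{definition}
An \emph{integrand} is a measurable function $f:X\times X\times\R^n\times\R^n\to\Rinf$ such that $f(x,y,w,z)=f(y,x,z,w)$ and $f^-[u,u]$ is integrable for every $u\in L^p$. It defines the functional \eqref{eqJ}. We call $f$ \emph{normal} if $f(x,y,\cdot,\cdot)$ is lower semi-continuous for almost all $(x,y)$, and \emph{homogeneous} if it does not depend on $(x,y)$.
\end{definition}

Apart from the value $\infty$, this is the setting of \cite[Definition~2]{Elb}. Our lower bound is modelled on that of Ioffe \cite{Iof} for local functionals.

\begin{definition}
An integrand has the \emph{lower compactness property} if the functions $f^-[u_k,u_k]$ are uniformly integrable for every weakly convergent sequence $(u_k)$ in $L^p$.
\end{definition}

This holds if $f\ge0$, if \eqref{eqLower} holds with an exponent smaller than $p$, or if $p=1$ and \eqref{eqLower} holds.

We fix sets $S_k\subset X$ with $\chi_{S_k}\to\frac12$ weakly-star. Note that if $\chi_{A_k}\to\theta$ and $\chi_{E_k}\to\theta'$ weakly-star, then $\chi_{A_k\times E_k}\to\theta(x)\theta'(y)$ weakly-star, since products span a dense subspace of $L^1(X\times X)$. Moreover, $\mathcal P_j$ denotes the partition of $X$ by the dyadic cubes of side $2^{-j}$. The sets $\Gamma_j=\bigcup_{Q\in\mathcal P_j}Q\times Q$ decrease to the diagonal.

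\section{Integrability Estimates}\label{seInt}
The first lemma is part of \cite[Proposition~3]{Elb}. We include a short proof which allows the value $\infty$.

\begin{lemma}\label{lePairs}
Let $g\ge0$ be measurable, and let $g[u,u]$ be integrable for all $u\in L^p$. Then $g[\varphi,\psi]$ is integrable for all $\varphi,\psi\in L^p$.
\end{lemma}
\begin{proof}
Put $G=g[\varphi,\psi]$. The choice $u=\varphi\chi_S+\psi\chi_{S\co}$ shows that $T(S)=\iint_{S\times S\co}G$ is finite for every measurable $S$. By Fatou's lemma, $T$ is lower semi-continuous on the complete metric space of measurable sets with distance $|S\triangle S'|$. By Baire's theorem, $T\le K$ on some ball with centre $S$ and radius $\delta$. For $|A|<\delta$, we insert the sets $(S\setminus A)\cup(S_k\cap A)$ and get
\[ \iint_{(A\cap S_k)\times(A\setminus S_k)}\min\{G,N\}\le K. \]
Letting $k\to\infty$ and then $N\to\infty$ gives $\iint_{A\times A}G\le4K$. Finitely many such squares cover $X\times X$.
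\end{proof}

Hence $\B(\varphi,\psi)=\iint f[\varphi,\psi]$ is a well-defined symmetric function from $L^p\times L^p$ to $\Rinf$. By (A1), for every $\psi\in L^p$ and almost all $x$ we also have $\int_Xf^-(x,y,w,\psi(y))\dd y<\infty$ for all $w$. So $\Phi_{x,\psi}:\R^n\to\Rinf$ is well-defined.

The next lemma will replace pointwise growth conditions. For $q<\infty$, let $\sigma_q(A,\varphi)=\int_A(1+|\varphi|^q)$. For $q=\infty$, we admit only functions $\varphi$ in a fixed ball of $L^\infty$ and let $\sigma_\infty(A,\varphi)=|A|$.

\begin{lemma}\label{leSmall}
Let $q,r\in[1,\infty]$, let $g\ge0$ be measurable, and let $g[\varphi,\psi]$ be integrable for all $\varphi\in L^q$ and $\psi\in L^r$.
\begin{enumerate}
\item For every $\eps>0$ there is a $\delta>0$ such that $\iint_{A\times E}g[\varphi,\psi]\le\eps$ whenever $\sigma_q(A,\varphi)\le\delta$ and $\sigma_r(E,\psi)\le\delta$.
\item There is a constant $C$ with $\iint g[\varphi,\psi]\le C\sigma_q(X,\varphi)\sigma_r(X,\psi)$.
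\item For fixed $\psi$, we have $\iint_{A\times X}g[\varphi,\psi]\to0$ as $\sigma_q(A,\varphi)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails, there are $A_k,E_k,\varphi_k,\psi_k$ with $\sigma_q(A_k,\varphi_k)\le2^{-k}$, $\sigma_r(E_k,\psi_k)\le2^{-k}$ and $\iint_{A_k\times E_k}g[\varphi_k,\psi_k]>\eps$. By absolute continuity of the integral, along a sufficiently sparse subsequence the last inequality remains true for the sets $A_k'=A_k\setminus\bigcup_{l>k}A_l$ and $E_k'=E_k\setminus\bigcup_{l>k}E_l$. Then $\varphi=\sum_k\varphi_k\chi_{A_k'}\in L^q$ and $\psi=\sum_k\psi_k\chi_{E_k'}\in L^r$, but $g[\varphi,\psi]$ is not integrable.

The same argument with $E_k'=X$ and $\psi_k=\psi$ proves (iii). For (ii), take $\delta$ for $\eps=1$. Split $X$ into $\lceil\sigma_q(X,\varphi)/\delta\rceil$ sets $A$ with $\sigma_q(A,\varphi)\le\delta$, do the same for $\psi$, and sum over all rectangles.
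\end{proof}

\section{The Midpoint Inequality}\label{seMid}
In this section, $f$ is an arbitrary integrand.

\begin{proposition}\label{prNec}
If $\J$ is lower semi-continuous along all weakly convergent, $p$-equi-integrable sequences, then \eqref{eqM} holds.
\end{proposition}
\begin{proof}
We may assume that the right-hand side of \eqref{eqM} is finite, so that $f[u,u]$, $f[u,v]$, $f[v,u]$ and $f[v,v]$ are integrable. The functions $u_k=u\chi_{S_k}+v\chi_{S_k\co}$ converge weakly to $\frac12(u+v)$, and $4\J(u_k)\to\J(u)+\J(v)+2\B(u,v)$.
\end{proof}

We next show that \eqref{eqM} contains the part of \eqref{eqC} which is visible at finite energy.

\begin{definition}
A set $\mathcal C\subset L^p$ is \emph{compatible} if $\B(u,v)<\infty$ for all $u,v\in\mathcal C$, including $u=v$.
\end{definition}

Compatible sets play the role of the Cartesian subsets $A\times A\subset K$ in \cite{KZ,KRZ}. The idea of perturbing a function on small sets is taken from \cite{Elb}.

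\begin{lemma}\label{leLocal}
Assume \eqref{eqM}. Let $\mathcal C$ be compatible, $u,v\in\mathcal C$ and $\bar u=\frac12(u+v)$. Then $\mathcal C\cup\{\bar u\}$ is compatible, and for every $\psi\in\mathcal C$ we have
\begin{equation}\label{eqLocal}
2\Phi_{x,\psi}(\bar u(x))\le\Phi_{x,\psi}(u(x))+\Phi_{x,\psi}(v(x))\quad\text{for almost all }x.
\end{equation}
Moreover, if $v_1,\dots,v_N\in\mathcal C$ and $N$ is a power of two, then
\begin{equation}\label{eqN}
\J\Big(\frac1N\sum_{i=1}^Nv_i\Big)\le\frac1{N^2}\sum_{i,l=1}^N\B(v_i,v_l).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eqM}, $\J(\bar u)<\infty$. So $H=\frac14(f[u,u]+f[u,v]+f[v,u]+f[v,v])-f[\bar u,\bar u]$ is integrable. We apply \eqref{eqM} to $u\chi_A+\psi\chi_{A\co}$ and $v\chi_A+\psi\chi_{A\co}$, and cancel the finite integral over $A\co\times A\co$. This gives
\[ \iint_{A\times A\co}G\le\iint_{A\times A}H,\qquad G=2f[\bar u,\psi]-f[u,\psi]-f[v,\psi]. \]
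Given a measurable set $E$, we sum over $A=E\cap Q$, $Q\in\mathcal P_j$, and find
\[ \iint_{(E\times X)\setminus(\Gamma_j\cap(E\times E))}G\le\iint_{\Gamma_j}|H|. \]
Since $G^-$ is integrable, we may let $j\to\infty$ and obtain $\iint_{E\times X}G\le0$. This proves \eqref{eqLocal}, as well as $2\B(\bar u,\psi)\le\B(u,\psi)+\B(v,\psi)<\infty$.

To prove \eqref{eqN}, we adjoin the midpoints $\frac12(v_{2i-1}+v_{2i})$ to $\mathcal C$ one after another. We then use the last inequality in both arguments of $\B$. It shows that the right-hand side of \eqref{eqN} does not increase when the $N$ functions are replaced by these $N/2$ midpoints. The claim follows by induction.
\end{proof}

\begin{proposition}\label{prEquiv}
Let $\J$ be finite on $L^\infty$. Then \eqref{eqC}, \eqref{eqM}, and \eqref{eqM} restricted to $u,v\in L^\infty$ are equivalent.
\end{proposition}
\begin{proof}
Condition \eqref{eqC} makes $\B$ convex in each argument, which implies \eqref{eqM}.

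Now assume \eqref{eqM} on $L^\infty$. By Lemma~\ref{lePairs}, the set $L^\infty$ is compatible. Let $\psi\in L^\infty$. By \eqref{eqLocal} for $p=\infty$ and (A1), the Borel function $\Phi_{x,\psi}$ is real-valued and midpoint convex for almost all $x$. It is therefore convex, by Sierpi\'nski's theorem.

For $\psi\in L^p$, put $\psi^N=\psi\chi_{\{|\psi|\le N\}}$. For almost all $x$ and all $w$, the functions $f(x,\cdot,w,0)$ and $f^-(x,\cdot,w,\psi(\cdot))$ are integrable. Hence $\Phi_{x,\psi^N}(w)\to\Phi_{x,\psi}(w)$, and $\Phi_{x,\psi}$ is convex.
\end{proof}

Without the finiteness assumption, \eqref{eqC} is too strong even for real-valued integrands which are continuous in $(w,z)$.

\begin{example}\label{exNotC}
Let $g\ge0$ be continuous and not convex, and let $f=|x-y|^{-m}|w||z|+g(w)+g(z)$ for $x\ne y$. By Lebesgue's density theorem, $\iint_{A\times A}|x-y|^{-m}=\infty$ whenever $|A|>0$. So $\J$ is finite only at $u=0$, and is thus weakly lower semi-continuous. But $\Phi_{x,0}=g+g(0)$ is not convex.
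\end{example}

\section{Lower Semi-Continuity without Upper Bounds}\label{seNormal}
We call a Young measure $\nu=(\nu_x)_{x\in X}$ \emph{$p$-integrable} if $\int_X\int|w|^p\dd\nu_x\dd x<\infty$ or, for $p=\infty$, if all $\nu_x$ are supported in one ball. Let $\lambda$ be the fair coin tossing measure on $\Omega=\{0,1\}^\N$. By (A4), there is a measurable map $U:X\times\Omega\to\R^n$, bounded if $p=\infty$, such that $U(x,\cdot)$ has the law $\nu_x$. Lemma~\ref{leSmall}(ii), applied to $f^-[U(\cdot,s),U(\cdot,t)]$ and integrated over $s,t\in\Omega$, shows that
\[ \bar\J(\nu)=\int_X\int_X\int_{\R^n}\int_{\R^n}f(x,y,w,z)\dd\nu_x(w)\dd\nu_y(z)\dd x\dd y \]
is well-defined in $\Rinf$.

We want to pass from \eqref{eqN} to a Jensen inequality for $\nu$. The functions $U(\cdot,s)$ cannot be used for this, since $\bar\J(\nu)$ does not control $\J(U(\cdot,s))$. Choosing $s$ independently at every point $x$ does not give a measurable function. We therefore let nearby points share some digits of $s$, and we let the number of shared digits grow very slowly towards the diagonal.

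\begin{proposition}\label{prSample}
Let $f$ be an integrand satisfying \eqref{eqM}, and let $\nu$ be a $p$-integrable Young measure with barycentre $u$ and $\bar\J(\nu)<\infty$. Then there are functions $\bar v_j\in L^p$ with
\[ \limsup_{j\to\infty}\J(\bar v_j)\le\bar\J(\nu) \]
which converge to $u$ in $L^p$ if $p<\infty$, and boundedly and in $L^1$ if $p=\infty$.
\end{proposition}
\begin{proof}
The function $H(x,y)=\int\int|f(x,y,w,z)|\dd\nu_x(w)\dd\nu_y(z)$ is integrable. So there are $i_1<i_2<\dots$ with $\iint_{\Gamma_{i_j}}H\le4^{-j}$. We take independent fair bits $\xi_{j,Q}$ for $j\in\N$ and $Q\in\mathcal P_{i_j}$. We set $\tau_j(x)=\xi_{j,Q}$ for $x\in Q$ and define the random function
\[ v(x)=U(x,\tau(x)),\qquad\tau(x)=(\tau_j(x))_{j\in\N}. \]
It is jointly measurable in $x$ and the bits, and $v(x)$ has the law $\nu_x$. Thus $\E v=u$, and $\E\|v\|_p^p<\infty$ if $p<\infty$, while $v$ is uniformly bounded if $p=\infty$.

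Let $x\ne y$, and let $j\ge0$ be the number of sets $\Gamma_{i_l}$ which contain $(x,y)$. The first $j$ digits of $\tau(x)$ and $\tau(y)$ agree, and all others are independent. So the law of $(\tau(x),\tau(y))$ is $\lambda\otimes\lambda$ conditioned on an event of probability $2^{-j}$. It follows that $\E|f[v,v](x,y)|\le2^jH(x,y)$, and hence
\[ \E\iint|f[v,v]|\le\iint H+\sum_{j=1}^\infty2^j4^{-j}<\infty. \]

Let $v_1,v_2,\dots$ be independent copies of $v$. For $i\ne l$, the pair $(v_i(x),v_l(y))$ has the law $\nu_x\otimes\nu_y$, so $\B(v_i,v_l)$ is integrable with mean $\bar\J(\nu)$. Almost surely, the set $\{v_i:i\in\N\}$ is therefore compatible, and by (A5)
\[ \frac1{N^2}\sum_{i=1}^N\J(v_i)\to0,\qquad\frac1{N^2}\sum_{\substack{i,l\le N\\ i\ne l}}\B(v_i,v_l)\to\bar\J(\nu),\qquad\frac1N\sum_{i=1}^Nv_i\to u. \]
The last limit holds in $L^p$, or in $L^1$ if $p=\infty$. We fix such a realisation, let $\bar v_j$ be the mean of $v_1,\dots,v_{2^j}$, and apply \eqref{eqN}.
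\end{proof}

\begin{theorem}\label{thNormal}
Let $p\in[1,\infty]$, and let $f$ be a normal integrand with values in $\Rinf$ which has the lower compactness property or is homogeneous. Then $\J$ is weakly lower semi-continuous on $L^p$ if and only if \eqref{eqM} holds.
\end{theorem}
\begin{proof}
Necessity follows from Proposition~\ref{prNec}. Assume \eqref{eqM}, and let $u_k\to u$ weakly. We may suppose that $\J(u_k)$ is bounded above and has a limit, and that $(u_k)$ generates a Young measure $\nu$.

If $f$ has the lower compactness property, then (A2) gives $\bar\J(\nu)\le\lim\J(u_k)$. The sequence $(\bar v_j)$ of Proposition~\ref{prSample} converges to $u$ weakly and in measure. A second application of (A2) therefore gives
\begin{equation}\label{eqChain}
\J(u)\le\liminf_{j\to\infty}\J(\bar v_j)\le\bar\J(\nu)\le\lim_{k\to\infty}\J(u_k).
\end{equation}

Now let $f$ be homogeneous. Lemma~\ref{leSmall}(ii) for constant functions shows that $f^-$ is locally bounded and that, for $p<\infty$,
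\begin{equation}\label{eqHom}
f^-(w,z)\le C(1+|w|^p)(1+|z|^p).
\end{equation}
For $p\in\{1,\infty\}$ this implies the lower compactness property, so let $1<p<\infty$. Since $\bar v_j\to u$ in norm, \eqref{eqHom} suffices for the first inequality in \eqref{eqChain}. It remains to prove the last one.

We pass to a subsequence and choose sets $A_k$ as in (A3), with $|A_k|\le\frac12$. In what follows, the constants $C$ do not depend on $k$. The functions
\[ \Theta_k^1(w)=\int_Xf(w,u_k(y))\dd y,\qquad\Theta_k^2(w)=\int_{A_k\co}f(w,u_k(y))\dd y \]
are bounded below by $-C(1+|w|^p)$. Since $\iint|f[u_k,u_k]|\le C$, there is a set $G_k$ of positive measure on which $|u_k|$, $\Theta_k^1(u_k)$ and $\Theta_k^2(u_k)$ are at most $C$. Choose functions $a_k$ and $\psi_k$ on $X$ whose laws are those of $u_k$ under the normalised Lebesgue measure on $G_k$ and on $A_k\co$, respectively. These laws are bounded by multiples of the law of $u_k$. As $f$ is homogeneous, $\{u_k,a_k,\psi_k\}$ is thus compatible. Moreover, $\Theta_k^1=\Phi_{x,u_k}$ and $\Theta_k^2=|A_k\co|\Phi_{x,\psi_k}$.

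Iterating \eqref{eqLocal}, we find for $t=2^{-j}$ and $i=1,2$ that
\[ -C(1+t^p|u_k|^p)\le\Theta_k^i\big((1-t)a_k+tu_k\big)\le(1-t)\Theta_k^i(a_k)+t\Theta_k^i(u_k)\le C+t\Theta_k^i(u_k) \]
almost everywhere. With $u_k'=u_k\chi_{A_k\co}$, we obtain for every $K>0$
\begin{align*}
\J(u_k)&=\int_{A_k}\big(\Theta_k^1(u_k)+\Theta_k^2(u_k)\big)+\iint_{A_k\co\times A_k\co}f[u_k,u_k]\\
&\ge-\frac Ct|A_k|-Ct^{p-1}-2K|A_k|+\iint\min\{f,K\}[u_k',u_k'].
\end{align*}
The sequence $(u_k')$ is $p$-equi-integrable and also generates $\nu$. So (A2) applies to the last integral, by \eqref{eqHom}. Letting $k\to\infty$, then $t\to0$ and $K\to\infty$, we get $\lim\J(u_k)\ge\bar\J(\nu)$.
\end{proof}

As a first consequence, the criterion of \cite{BP,Mun} holds whenever the functional is defined.

\begin{corollary}
Let $f$ be a real-valued homogeneous integrand. Then $\J$ is weakly lower semi-continuous on $L^p$ if and only if $f$ is separately convex, that is, convex in $w$ and convex in $z$.
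\end{corollary}
\begin{proof}
The constant functions form a compatible set. So \eqref{eqM} implies by \eqref{eqLocal} that the Borel function $f$ is separately midpoint convex, and hence separately convex. Conversely, a real-valued separately convex function is continuous and satisfies \eqref{eqM}.
\end{proof}

The theorem also covers supremal functionals. The homogeneous case was settled in \cite{KZ,KRZ}, and a sufficient condition for the inhomogeneous case is noted in \cite{GZ}.

\begin{corollary}
Let $W:X\times X\times\R^n\times\R^n\to\Rinf$ be measurable, pairwise symmetric and lower semi-continuous in $(w,z)$, and let $\mathcal S(u,v)=\operatorname{ess\,sup}W[u,v]$. Then $u\mapsto\mathcal S(u,u)$ is weakly lower semi-continuous on $L^p$ if and only if
\[ \mathcal S\big(\tfrac{u+v}2,\tfrac{u+v}2\big)\le\max\{\mathcal S(u,u),\mathcal S(u,v),\mathcal S(v,v)\}\quad\text{for all }u,v\in L^p. \]
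\end{corollary}
\begin{proof}
For each $c\in\R$, apply Theorem~\ref{thNormal} to the integrand which is $0$ on $\{W\le c\}$ and $\infty$ elsewhere.
\end{proof}

Condition \eqref{eqM} also explains why strongly singular integrands need no convexity, as observed for instance in \cite{Ped20}. If $f\ge|x-y|^{-m}|w-z|^q$ with $q>0$, then $\B(u,v)<\infty$ forces $u=v$, by the density argument of Example~\ref{exNotC}. So \eqref{eqM} holds automatically.

Neither normality nor, in the inhomogeneous case, the lower compactness property can be omitted from Theorem~\ref{thNormal}.

\begin{example}\label{exNeeded}
Let $X=(0,1)$, $n=1$ and $p\in[1,\infty]$, and let $r_k:X\to\{-1,1\}$ be the Rademacher functions. In both of the following cases, $\B(u,v)<\infty$ forces $u=v$, so that \eqref{eqM} holds.

First, put $u_k=(1+\frac1k)r_k$. Let $f=0$ if $(w,z)=(u_k(x),u_k(y))$ for some $k$, and $f=\infty$ otherwise. Then $f\ge0$ and $u_k\to0$ weakly, but $\J(u_k)=0<\infty=\J(0)$.

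Secondly, adapting \cite[Example~10]{Elb}, let $f=-\frac1{2z}\chi_{\{x\le z\}}-\frac1{2w}\chi_{\{y\le w\}}$ if $w=z\in(0,1]$, let $f=0$ if $w=z=0$, and let $f=\infty$ otherwise. This is a normal integrand with $\iint f^-[u,u]\le1$, but $\J(\frac1k)=-1<0=\J(0)$.
\end{example}

\section{Lower Semi-Continuity for Measurable Integrands}\label{seMeas}
We now assume no regularity of $f$, and require instead that
\begin{equation}\label{eqF}\tag{F}
\B(\varphi,\psi)<\infty\quad\text{for all }\varphi\in L^p,\ \psi\in L^\infty.
\end{equation}
This follows from \eqref{eqUpper}. By Lemma~\ref{lePairs}, it also holds whenever $\J$ is finite on $L^p$.

Under \eqref{eqF}, we set
\[ \Delta(x,y,w,z)=f(x,y,w,z)-f(x,y,w,0)-f(x,y,0,z)+f(x,y,0,0). \]
Along functions in $L^p$, the last three terms are integrable, and in particular finite almost everywhere. So $\D(\varphi,\psi)=\iint\Delta[\varphi,\psi]\in\Rinf$ and $\ell(\varphi)=\B(\varphi,0)-\J(0)\in\R$ are well-defined, and
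\begin{equation}\label{eqBD}
\B(\varphi,\psi)=\D(\varphi,\psi)+\ell(\varphi)+\ell(\psi)+\J(0).
\end{equation}
The function $\Delta[\varphi,\psi]$ vanishes outside $\{\varphi\ne0\}\times\{\psi\ne0\}$. Both $\ell$ and $\D(\cdot,\psi)$ are additive over functions with disjoint supports. For $v,c\in L^p$ with disjoint supports, we therefore have
\begin{align}
\J(v+c)&=\J(v)+2\big(\B(c,v)-\B(0,v)\big)+\D(c,c)\label{eqSplit1}\\
&=\J(v)+\big(\B(c,v)-\B(0,v)\big)+\big(\B(c,v+c)-\B(0,v+c)\big).\label{eqSplit2}
\end{align}

\begin{theorem}\label{thMeas}
Let $f$ be an integrand satisfying \eqref{eqF}. Then \eqref{eqC} holds if and only if $\J$ is lower semi-continuous along all weakly convergent, $p$-equi-integrable sequences. Moreover, \eqref{eqC} is equivalent to the weak lower semi-continuity of $\J$ on $L^p$ in each of the following cases:
\begin{enumerate}
\item $p=1$ or $p=\infty$;
\item $f$ has the lower compactness property;
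\item $1<p<\infty$, \eqref{eqLower} holds, and $f(x,y,0,z)\le\alpha(x,y)+\beta(x)|z|^p$.
\end{enumerate}
\end{theorem}
\begin{proof}
The necessity of \eqref{eqC} follows from Propositions~\ref{prNec} and~\ref{prEquiv}. So assume \eqref{eqC}. Then $\B$ is convex in each argument. By Lemma~\ref{leSmall}(ii), it is bounded on bounded subsets of $L^p\times L^\infty$. A bounded convex function on a ball is Lipschitz on every smaller concentric ball. So for all $R$ and $N$ there is an $L$ such that
\begin{equation}\label{eqLip}
|\B(\varphi,\psi)-\B(\varphi,\psi')|\le L\|\psi-\psi'\|_\infty\quad\text{if }\|\varphi\|_p\le R,\ \|\psi\|_\infty\le N,\ \|\psi'\|_\infty\le N.
\end{equation}
We write $u^N=u\chi_{\{|u|\le N\}}$. By an \emph{$\eta$-rounding} we mean a Borel map $\pi$ from the ball $\{|w|\le N\}$ onto a finite subset $Z$ of this ball, with $\pi(0)=0$ and $|\pi(w)-w|\le\eta$.

\medskip
\emph{Step 1: bounded sequences.} Let $|u_k|\le N$ and $u_k\to u$ weakly-star. We may assume that $\J(u_k)$ converges. Let $\tilde u_k=\pi\circ u_k$ for an $\eta$-rounding $\pi$. Along a subsequence, $\chi_{\{\tilde u_k=z\}}\to\theta_z$ weakly-star for each $z\in Z$. The function $\tilde u=\sum_z\theta_zz$ satisfies $|\tilde u|\le N$ and $|\tilde u-u|\le\eta$. For $\psi\in L^\infty$, condition \eqref{eqC} gives
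\[ \lim_{k\to\infty}\B(\tilde u_k,\psi)=\sum_{z\in Z}\int_X\theta_z(x)\Phi_{x,\psi}(z)\dd x\ge\B(\tilde u,\psi). \]
Using this twice, we get
\[ \lim_k\J(\tilde u_k)=\sum_{z,z'\in Z}\iint\theta_z(x)\theta_{z'}(y)f[z,z']=\lim_l\lim_k\B(\tilde u_k,\tilde u_l)\ge\lim_l\B(\tilde u,\tilde u_l)\ge\J(\tilde u). \]
By \eqref{eqLip}, $\lim\J(u_k)\ge\J(u)-4L\eta$, and $\eta$ is arbitrary. This settles the case $p=\infty$. From now on, let $p<\infty$.

\medskip
\emph{Step 2: truncation.} Let $\mathcal U$ be $p$-equi-integrable and $\eps>0$. We claim that, for all sufficiently large $M$,
\begin{equation}\label{eqTrunc}
\J(u)\ge\J(u^M)-\eps\quad\text{for all }u\in\mathcal U.
\end{equation}
For $N\le M$, put $c=u-u^M$ and $e=u^M-u^N$. By \eqref{eqBD} and \eqref{eqSplit1},
\[ \J(u)-\J(u^M)=2\big(\B(c,u^N)-\B(0,u^N)\big)+2\D(c,e)+\D(c,c). \]
The functions $c$ and $e$ vanish outside $A=\{|u|>N\}$, and $\sigma_p(A,u)\to0$ uniformly on $\mathcal U$ as $N\to\infty$. By Lemma~\ref{leSmall}(i) for $g=\Delta^-$, we can fix $N$ such that $2\D(c,e)+\D(c,c)\ge-\eps/2$ for all $u\in\mathcal U$ and $M\ge N$. Next we replace $u^N$ by an $\eta$-rounding and use \eqref{eqLip}. This gives
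\[ |\B(c,u^N)-\B(0,u^N)|\le2L\eta+\sum_{z\in Z}\iint_{\{|u|>M\}\times X}\big(|f[c,z]|+|f[0,z]|\big), \]
where $L$ does not depend on $u$, $M$ or $\eta$. We choose $\eta$ small and then, by Lemma~\ref{leSmall}(iii), $M$ large. This proves \eqref{eqTrunc}.

\medskip
\emph{Step 3: $p$-equi-integrable sequences.} Let such a sequence $(u_k)$ converge weakly to $u$. We may assume that $\J(u_k)$ has a limit, and that for every $M\in\N$ the functions $u_k^M$ converge weakly-star to some $v_M$. Then $\|v_M-u\|_p\le\sup_k\|u_k-u_k^M\|_p\to0$. Steps 1 and~2 give
\[ \lim_{k\to\infty}\J(u_k)\ge\limsup_{M\to\infty}\J(v_M). \]
The sequence $(v_M)$ is again $p$-equi-integrable. If $\{|u|=N\}$ is a null set, then $v_M^N\to u^N$ boundedly and in measure as $M\to\infty$. So Steps 1 and~2 also give $\liminf_M\J(v_M)\ge\J(u^N)-\eps$ for all large such $N$. Finally, $\liminf_N\J(u^N)\ge\J(u)$ by Fatou's lemma, because
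\[ f^-[u^N,u^N]\le f^-[u,u]+f^-[u,0]+f^-[0,u]+f^-[0,0]. \]
This proves the first assertion. By the Dunford--Pettis theorem, it also settles the case $p=1$.

For the rest of the proof, let $1<p<\infty$, and let $u_k\to u$ weakly with $\|u_k\|_p\le R$. By (A3), we may write $u_k=v_k+c_k$, where $c_k=u_k\chi_{A_k}$, $|A_k|\to0$, and $(v_k)$ is $p$-equi-integrable. Since $p>1$, we have $v_k\to u$ weakly. It thus suffices to show that $\liminf\J(u_k)\ge\liminf\J(v_k)$.

\medskip
\emph{Step 4: case (ii).} Let $\eps>0$. By Lemma~\ref{leSmall}(i), we can fix $N$ such that
\[ \iint_{A_k\times\{|v_k|>N\}}|f[0,v_k]|\le\eps\quad\text{for all large }k. \]
Let $\tilde u_k$ and $\tilde v_k$ arise from $u_k$ and $v_k$ by replacing their common part $v_k^N$ with an $\eta$-rounding of it. By \eqref{eqSplit1} and \eqref{eqLip}, there is an $\eta$, independent of $k$, for which $\J(u_k)\ge\J(\tilde u_k)-\eps$ and $\J(\tilde v_k)\ge\J(v_k)-\eps$. We have $\tilde u_k=\tilde v_k$ on $A_k\co$ and $\tilde v_k=0$ on $A_k$. Therefore
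\[ \J(\tilde u_k)\ge\J(\tilde v_k)-2\iint_{A_k\times X}f^-[\tilde u_k,\tilde u_k]-2\iint_{A_k\times X}|f[0,\tilde v_k]|. \]
The first integral tends to zero by the lower compactness property, since every subsequence of $(\tilde u_k)$ has a weakly convergent subsequence. For large $k$, the second is at most $\eps+\sum_{z\in Z}\iint_{A_k\times X}|f[0,z]|$, which tends to $\eps$. Hence $\liminf\J(u_k)\ge\liminf\J(v_k)-4\eps$.

\medskip
\emph{Step 5: case (iii).} For $\|\psi\|_p\le R$ and $t\in(0,1)$, convexity and the two bounds give
\begin{align*}
\B(c_k,\psi)-\B(0,\psi)&\ge\frac1t\iint_{A_k\times X}\big(f[tc_k,\psi]-f[0,\psi]\big)\\
&\ge-\frac2t\Big(\iint_{A_k\times X}\alpha+R^p\int_{A_k}\beta\Big)-t^{p-1}R^p\big(\|\beta\|_1+CR^p\big).
\end{align*}
The right-hand side does not depend on $\psi$, and it tends to zero if we let first $k\to\infty$ and then $t\to0$. We conclude by \eqref{eqSplit2}, with $\psi=v_k$ and $\psi=u_k$.
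\end{proof}

For $1<p<\infty$, the proof in \cite{Elb} infers the uniform integrability of $f^-[u_k,u_k]$ from \eqref{eqLower}, which is not valid for concentrating sequences. Step~5 closes this gap. The upper bound used there cannot be omitted: the following example contradicts \cite[Corollary~12]{Elb}, according to which separate convexity and \eqref{eqLower} would suffice.

\begin{example}\label{exConc}
Let $n=1$ and $1<p<\infty$, and let $A_k\subset X$ be disjoint sets of positive measure. Put $b(s,t)=-(s-1)(t-1)$ if $\max\{s,t\}>1$, and $b(s,t)=0$ otherwise. For $t>1$ this is affine in $s$, and for $t\le1$ it equals $(s-1)^+(1-t)$. So $b$ is separately convex, and so is
\[ f(x,y,w,z)=\sum_{k=1}^\infty\frac{\chi_{A_k}(x)\chi_{A_k}(y)}{|A_k|^2}\,b\big(|A_k|^{1/p}w,|A_k|^{1/p}z\big). \]
We have $f^-\le|w|^p|z|^p$. Since $|b(s,t)|\le2|s|^p+2|t|^p+|s|^p|t|^p$, the functional is finite on $L^p$. The functions $u_k=2|A_k|^{-1/p}\chi_{A_k}$ converge weakly to zero, but $\J(u_k)=-1<0=\J(0)$.

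By Theorem~\ref{thMeas}(iii), each partial sum of $f$ defines a weakly lower semi-continuous functional. The corresponding functions $\B$ converge pointwise on $L^p\times L^p$ to that of $f$. Hence, among finite functionals satisfying \eqref{eqLower}, weak lower semi-continuity cannot be characterised by any family of closed conditions on finitely many values of $\B$.
\end{example}

Nor is it enough to supplement \eqref{eqC} by a separate test for concentrations.

\begin{example}
Let $X=(0,1)$, $n=1$ and $p=2$, and let $A_k$ and $r_k$ be as in the previous examples. The separately convex integrand
\[ f=\sum_{k=1}^\infty\Big(\chi_{A_k}(x)w^2|z-r_k(y)|+\chi_{A_k}(y)z^2|w-r_k(x)|-\frac{\chi_{A_k}(x)\chi_{A_k}(y)}{|A_k|}wz\Big) \]
defines the finite functional $\J=\sum_k\J_k$, where
\[ \J_k(u)=2\|u-r_k\|_1\int_{A_k}u^2-\frac1{|A_k|}\Big(\int_{A_k}u\Big)^2. \]
Let $(u_j)$ be bounded in $L^2$ and converge to $u$ almost everywhere, and hence in $L^1$. Then $\|u_j-r_k\|_1\ge1-\int_Xur_k-\|u_j-u\|_1\ge\frac12$ for all large $j$ and $k$, so that $\J_k(u_j)\ge0$. Each $\J_k$ is lower semi-continuous along $(u_j)$, and by Fatou's lemma so is $\J$.

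Nevertheless, $u_k=r_k\chi_{A_k\co}+3|A_k|^{-1/2}\chi_{A_k}$ converges weakly to zero, while $\J_k(u_k)\to-9$ and $\sum_{l\ne k}\J_l(u_k)\le4+o(1)$. Thus $\limsup\J(u_k)<0=\J(0)$.
\end{example}

\section{Separately Convex Representatives}\label{seScalar}
Different integrands can define the same functional. For smooth $f$ and $n=1$, Elbau obtained a separately convex representative by minimising $\partial_w^2f$ over $z$. We follow this idea with second differences on dyadic grids. The resulting functions depend monotonically on the grid, which lets us pass to the limit without any regularity.

\begin{theorem}\label{thScalar}
Let $n=1$, and let $f$ be an integrand satisfying \eqref{eqF}. Then \eqref{eqC} holds if and only if $\J$ is also defined by a real-valued integrand $\tilde f$ such that every $\tilde f(x,y,\cdot,\cdot)$ is separately convex.
\end{theorem}
\begin{proof}
If $\tilde f$ exists, then Theorem~\ref{thMeas} for $\tilde f$ and $p=\infty$ shows that $\J$ is weakly lower semi-continuous on $L^\infty$. So $f$ satisfies \eqref{eqC} by Propositions~\ref{prNec} and~\ref{prEquiv}.

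Conversely, assume \eqref{eqC}. Let $\Dy$ be the set of dyadic rationals, let $h\in\{1,\frac12,\frac14,\dots\}$, and let $\delta_h\gamma(w)=\gamma(w+h)-2\gamma(w)+\gamma(w-h)$. We call $\gamma$ convex on $h\Z$ if $\delta_h\gamma\ge0$ there, and convex on $\Dy$ if this holds for all $h$. Put $\phi_x=\Phi_{x,0}-\Phi_{x,0}(0)$ and
\[ \rho_h(x,y,w)=\sup_{z\in\Dy}\big(-\delta_h\Delta(x,y,w,z)\big)\ge0,\qquad w\in h\Z, \]
where $\delta_h$ acts on $w$. We claim that
\begin{equation}\label{eqRho}
\int_X\rho_h(x,y,w)\dd y\le\delta_h\phi_x(w)\quad\text{for almost all }x.
\end{equation}
Indeed, let $Z\subset\Dy$ be finite. For every measurable $\psi:X\to Z$, condition \eqref{eqC} gives
\[ -\int_X\delta_h\Delta(x,y,w,\psi(y))\dd y\le\delta_h\phi_x(w) \]
for almost all $x$. Countably many such $\psi$ are dense with respect to convergence in measure. By dominated convergence, the exceptional set of $x$ can thus be chosen independently of $\psi$. For each remaining $x$, we let $\psi(y)$ maximise $-\delta_h\Delta(x,y,w,\cdot)$ over $Z$. Letting $Z$ increase to $\Dy$ proves \eqref{eqRho}.

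\medskip
Define $k_h(x,y,\cdot)$ on $h\Z$ by $\delta_hk_h=\rho_h$ and $k_h(x,y,0)=k_h(x,y,1)=0$. The identity
\[ \delta_{2h}\gamma(w)=\delta_h\gamma(w-h)+2\delta_h\gamma(w)+\delta_h\gamma(w+h) \]
implies $\rho_{2h}\le\delta_{2h}k_h$ for $h\le\frac12$. So $k_h-k_{2h}$ is convex on $2h\Z$. By \eqref{eqRho}, $\phi_x-\int_Xk_h\dd y$ is convex on $h\Z$. A convex function which vanishes at $0$ and $1$ is non-positive on $[0,1]$ and non-negative elsewhere. It follows that $k_h(x,y,w)$ has a sign depending only on $w$, that $|k_{2h}|\le|k_h|$, and that
\[ \int_X|k_h(x,y,w)|\dd y\le|\phi_x(w)-w\phi_x(1)|. \]
By monotone convergence, $k_h(\cdot,\cdot,w)$ converges for each $w\in\Dy$ to an integrable function $k(\cdot,\cdot,w)$, and its integrals over $y$ converge as well. Almost everywhere, the functions $k$, $k+\Delta(x,y,\cdot,z)$ for $z\in\Dy$, and $\phi_x-\int_Xk\dd y$ are convex on $\Dy$.

Therefore $\kappa_0=k+\phi_x-\int_Xk\dd y$ extends to a convex function of $w\in\R$, with $\kappa_0(x,y,0)=0$ and $\int_X\kappa_0\dd y=\phi_x$. Let $s(x,y)$ be its right derivative at $w=0$. This is integrable, since it lies between $-\kappa_0(x,y,-1)$ and $\kappa_0(x,y,1)$. We set
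\[ \bar s(x)=\int_Xs(x,y)\dd y,\qquad\kappa(x,y,w)=\kappa_0(x,y,w)-s(x,y)w+\bar s(x)w. \]
Since $\kappa_0\ge sw$, we have $-\phi_x(-w)\le\bar s(x)w\le\phi_x(w)$, and hence
\[ \int_X\kappa(x,y,w)\dd y=\phi_x(w),\qquad\int_X|\kappa(x,y,w)|\dd y\le3|\phi_x(w)|+2|\phi_x(-w)|. \]
By \eqref{eqF}, $\kappa(x,y,\varphi(x))$ is thus integrable for every $\varphi\in L^p$, with integral $\ell(\varphi)$.

\medskip
For $w,z\in\Dy$, we now define
\begin{equation}\label{eqTilde}
\tilde f(x,y,w,z)=\Delta(x,y,w,z)+\kappa(x,y,w)+\kappa(y,x,z)+f(x,y,0,0).
\end{equation}
This is pairwise symmetric. It is separately convex on $\Dy^2$ outside a symmetric null set of pairs $(x,y)$, on which we put $\tilde f=0$. For $M\in\N$, separate convexity bounds $|\tilde f|$ on $[-M,M]^2$ by nine times its maximum over $\{0,\pm M\}^2$, which is integrable in $(x,y)$. In particular, $\tilde f(x,y,\cdot,\cdot)$ is locally Lipschitz and extends to a separately convex function on $\R^2$.

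Let $\tilde\Delta$ be formed from $\tilde f$ as $\Delta$ is from $f$. Then $\tilde\Delta=\Delta$ on $\Dy^2$, and \eqref{eqTilde} holds on $\R^2$ with $\tilde\Delta$ in place of $\Delta$. Approximating $\varphi,\psi\in L^\infty$ uniformly by simple $\Dy$-valued functions, we get $\iint\tilde\Delta[\varphi,\psi]=\iint\Delta[\varphi,\psi]$. Here we use dominated convergence on the left, and \eqref{eqBD} and \eqref{eqLip} on the right. Applied to $\varphi\chi_A$ and $\psi\chi_E$, this shows that the integrals agree over every rectangle $A\times E$. So $\tilde\Delta[\varphi,\psi]=\Delta[\varphi,\psi]$ almost everywhere, and by truncation the same holds for all $\varphi,\psi\in L^p$.

For $u\in L^p$, the function $\tilde f[u,u]$ therefore has an integrable negative part, and its integral is $\D(u,u)+2\ell(u)+\J(0)=\J(u)$.
\end{proof}

In particular, every finite, weakly lower semi-continuous functional \eqref{eqJ} on scalar functions has a separately convex integrand. For the obstruction in the case $n\ge2$, see \cite[Example~19]{Elb}.

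\appendix
\section{Some Standard Results}
We collect the known facts used above.

\begin{itemize}
\item[(A1)] Let $W\subset X\times\R^d$ be measurable, and suppose that for every bounded measurable $\varphi:X\to\R^d$ we have $(x,\varphi(x))\notin W$ almost everywhere. Then the projection of $W$ to $X$ is a null set. This follows from the measurable projection and selection theorems \cite[Theorems~III.22 and~III.23]{CV}, by restricting a selection to a set on which it is bounded.

\item[(A2)] If $u_k\to u$ weakly in $L^p$, then a subsequence generates a $p$-integrable Young measure $\nu$ with barycentre $u$. If also $u_k\to u$ in measure, then $\nu_x=\delta_{u(x)}$ \cite[Chapter~8]{FL}. The pairs $(u_k(x),u_k(y))$ generate $\nu_x\otimes\nu_y$ \cite[Proposition~2.3]{Ped97}. Consequently, if $f$ is normal and the functions $f^-[u_k,u_k]$ are uniformly integrable, then $\liminf\J(u_k)\ge\bar\J(\nu)$ along this subsequence \cite[Theorem~8.6]{FL}.

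\item[(A3)] Let $p<\infty$, and let $(u_k)$ be bounded in $L^p$. After passing to a subsequence, there are sets $A_k$ with $|A_k|\to0$ such that $(u_k\chi_{A_k\co})$ is $p$-equi-integrable. This is the decomposition lemma, see \cite[Chapter~8]{FL}.

\item[(A4)] For every measurable family $(\nu_x)$ of probability measures on $\R^n$, there is a measurable map $U:X\times[0,1]\to\R^n$ such that $U(x,\cdot)$ has the law $\nu_x$ \cite[Lemma~3.22]{Kal}. Binary expansions allow us to replace $[0,1]$ by $\Omega$.

\item[(A5)] Let $\zeta_1,\zeta_2,\dots$ be independent and identically distributed. If they are Bochner integrable with values in a separable Banach space, then $\frac1N\sum_{i\le N}\zeta_i\to\E\zeta_1$ in norm almost surely \cite[Corollary~7.10]{LT}. If $G$ is symmetric and $\E|G(\zeta_1,\zeta_2)|<\infty$, then the mean of $G(\zeta_i,\zeta_l)$ over all $i,l\le N$ with $i\ne l$ converges to $\E G(\zeta_1,\zeta_2)$ almost surely. This is Hoeffding's law of large numbers, see \cite[Section~5.4]{Ser}.
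\end{itemize}

\end{document}
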